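\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\capa}{\operatorname{cap}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Proof}{\noindent{\bf Proof.\ }}
\newcommand{\qeda}{\hfill$\square$\medskip}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}

\begin{document}

\begin{center}
{\bf\Large Rigidity and flexibility of the initial trace for\\[2mm] fractional diffusion equations with absorption}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study the initial value problem for
$$\partial_tu+(-\Delta)^su+t^\beta|u|^{p-1}u=0\quad\text{in }\ (0,\infty)\times\R^N,$$
where $0<s<1$, $\beta>-1$, $p>1$ and $N\geq2$, with no restriction on the sign or the growth of the data. We prove that every continuous function is the initial datum of a classical solution, and that this solution is unique if and only if $p>2+\beta$. When $p\leq2+\beta$, the theorems of Brezis and of Brezis and Friedman for the heat equation with absorption have no fractional counterpart: there are nonzero solutions which tend to zero locally uniformly as $t\to0$, no point is a removable singularity, and every measure is an initial trace. When $p>2+\beta$, a closed set is removable exactly when its Bessel capacity of exponents $\frac{2s(1+\beta)}p$ and $p'$ is zero. For solutions of arbitrary sign, this determines the range of validity of a conjecture of Chen and V\'eron.
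\end{abstract}

\tableofcontents

\section{Introduction}

The purpose of this paper is to find which initial values can be prescribed for the equation
\begin{equation}\label{E}
\partial_tu+(-\Delta)^su+t^\beta|u|^{p-1}u=0\quad\text{in }\ Q_\infty:=(0,\infty)\times\R^N,
\end{equation}
and when they determine the solution. Throughout, $0<s<1$, $\beta>-1$, $p>1$, $p'=\frac p{p-1}$, and
$$(-\Delta)^s\phi(x)=a_{N,s}\,\mathrm{P.V.}\int_{\R^N}\frac{\phi(x)-\phi(y)}{|x-y|^{N+2s}}\,dy$$
is the operator with symbol $|\xi|^{2s}$. We put $\Phi(x)=(1+|x|^2)^{-\frac{N+2s}2}$ and $\mathcal L^s=L^1(\R^N;\Phi\,dx)$. By a {\it solution} we mean a function $u\in C(Q_\infty)\cap L^1_{loc}((0,\infty);\mathcal L^s)$ which satisfies (\ref{E}) in the sense of distributions. Every solution is classical and obeys the universal bound
\begin{equation}\label{U}
|u(t,x)|\leq U(t):=a^{\frac1{p-1}}t^{-a},\qquad a:=\frac{1+\beta}{p-1},
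\end{equation}
see Lemma \ref{univ}. For $f\in C_c(\R^N)$ we denote by $u_f$ the unique bounded solution with initial datum $f$.

When $s=1$ and $\beta=0$, the answers are well known and do not depend on the sign of the solutions. Brezis \cite{B} proved that for every $p>1$ and every $u_0\in L^1_{loc}(\R^N)$ there is exactly one solution, without any condition at infinity. Brezis and Friedman \cite{BF} showed that for $p\geq1+\frac2N$ an isolated initial singularity is removable and a Dirac mass cannot be an initial datum. Baras and Pierre \cite{BP} described the removable sets and the admissible measures by means of Bessel capacities. These results underlie the initial trace theory of Marcus and V\'eron \cite{MV}. All of them rest on local estimates, which are not available for a nonlocal operator.

For $0<s<1$, Chen, V\'eron and Wang \cite{CVW} solved (\ref{E}) with bounded measures as data when $p<1+\frac{2s(1+\beta)}N$. Chen and V\'eron \cite{CV} constructed the initial trace of positive solutions, and characterized the admissible positive measures, for $\beta<p-1$, by the Bessel capacity
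$$\capa:=\capa^{\R^N}_{\sigma,p'},\qquad\sigma:=\frac{2s(1+\beta)}p.$$
They asked for existence without conditions at infinity, and found that for small $p$ a rapidly growing datum may have no positive solution \cite[Theorem L]{CV}. They also conjectured that compact sets of zero capacity are removable \cite[Section 4.1]{CV}. Hughes \cite{H} used superprocesses to study which singular sets occur for positive solutions when $\beta=0$ and $p<1+\frac{2s}N$. For the linear equation, uniqueness is known for nonnegative solutions and for solutions which are integrable with values in $\mathcal L^s$ up to $t=0$, see \cite{BPSV,BSV}.

Our first result settles the Cauchy problem without conditions at infinity.\medskip

\noindent{\bf Theorem A} {\it Let $N\geq2$ and $u_0\in C(\R^N)$. For every $p>1$ there is a solution of (\ref{E}) such that $u(t,\cdot)\to u_0$ locally uniformly as $t\to0$. If $p>2+\beta$, it is unique. If $1<p\leq2+\beta$, there are infinitely many such solutions.}\medskip

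Thus existence never fails once the solution may change sign. On the other hand, the equation
$$\partial_tu+(-\Delta)^su+|u|u=0$$
has nonzero classical solutions with zero initial datum, although it is monotone and order preserving. Unlike Tychonoff's solutions of the heat equation, they are bounded for each $t>0$ and tend to zero as $|x|\to\infty$. The condition $p>2+\beta$ means that $U$ is integrable near $0$. It appears in \cite[Theorem D]{CV} as a sufficient condition for two notions of singular set to agree.

The loss of uniqueness is a consequence of a stronger fact. When $U$ is not integrable, the behaviour of a solution as $t\to0$ can be prescribed at will, while its values at later times are changed as little as we please. Given a sequence $(\phi_n)_{n\geq0}$ of functions, we set $\phi_{n+\theta}=(1-\theta)\phi_n+\theta\phi_{n+1}$ for $0\leq\theta\leq1$.\medskip

\noindent{\bf Theorem B} {\it Assume that $N\geq2$ and $1<p\leq2+\beta$. Let $(\phi_n)_{n\geq0}$ be any sequence in $C_c(\R^N)$, let $x_*\in\R^N\cup\{\infty\}$ and let $\eps>0$. There exist a solution $u$ of (\ref{E}) and a continuous nonincreasing function $\lambda:(0,\infty)\to[0,\infty)$, with $\lambda(t)\to\infty$ as $t\to0$, such that\smallskip

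\noindent(i) $|u-u_{\phi_0}|\leq\eps$ in $[\eps,\infty)\times\R^N$;\smallskip

\noindent(ii) $u(t,x)-\phi_{\lambda(t)}(x)\to0$ as $t\to0$ for every $x\in\R^N$, and uniformly on the complement of each neighbourhood of $x_*$.}\medskip

For $x_*=\infty$ the convergence in (ii) is locally uniform in $\R^N$. This is exactly what the theorem of Brezis forbids when $s=1$. We list some consequences.\medskip

\noindent{\bf Corollary C} {\it Assume that $N\geq2$ and $1<p\leq2+\beta$.\smallskip

\noindent(i) Let $\Omega\subset\R^N$ be open, and let $X$ be $C(\Omega)$, $L^1_{loc}(\Omega)$, $\mathcal D'(\Omega)$, or the space of signed Radon measures on $\Omega$ with the vague topology. For every $u_0\in X$ there are infinitely many solutions such that $u(t,\cdot)\to u_0$ in $X$. If $\beta=0$, they are dense in the set of all solutions, for locally uniform convergence in $Q_\infty$.\smallskip

\noindent(ii) There is a nonzero solution which tends to $0$ as $t\to0$ at every point, and uniformly outside each neighbourhood of the origin.\smallskip

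\noindent(iii) There is a solution which tends to $\delta_0$ in the sense of measures, and to $0$ locally uniformly in $\R^N\setminus\{0\}$.}\medskip

Statements (ii) and (iii) hold in particular for $1+\frac{2s(1+\beta)}N\leq p\leq2+\beta$, where points have zero capacity. Above the exponent $2+\beta$ the classical picture is recovered.\medskip

\noindent{\bf Theorem D} {\it Assume that $N\geq1$ and $p>2+\beta$. Let $K\subset\R^N$ be closed, possibly empty, and let $u_0\in L^1_{loc}(K^c)$.\smallskip

\noindent(i) There is a solution of (\ref{E}) such that $u(t,\cdot)\to u_0$ in $L^1_{loc}(K^c)$ as $t\to0$. The convergence is locally uniform in $K^c$ if $u_0$ is continuous.\smallskip

\noindent(ii) If $\capa(K)=0$, this solution is unique.}\medskip

We call a closed set $K$ {\it removable} if the only solution which tends to $0$ locally uniformly in $K^c$ as $t\to0$ is $u\equiv0$.\medskip

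\noindent{\bf Corollary E} {\it Let $N\geq2$. A closed set $K$ is removable if and only if $p>2+\beta$ and $\capa(K)=0$.}\medskip

Hence the conjecture of Chen and V\'eron is true for $p>2+\beta$. For $p\leq2+\beta$ it fails for solutions of arbitrary sign, even if $K$ is empty. The solutions of Theorem B change sign, and we make no claim about removability within the class of positive solutions in that range. We also leave open whether Theorem B holds for $N=1$.

The proof of Theorem D adapts the duality method of \cite{BP}. The main work lies in Theorem B, which follows from a control result, Proposition \ref{control}: by modifying the datum in an arbitrarily small ball, one can carry the solution, in an arbitrarily short time, close to any other datum. Three mechanisms are combined.

First, if $m$ is supported in the ball, then $(-\Delta)^sm$ can approximate any function outside it. This Runge property of the fractional Laplacian goes back to Dipierro, Savin and Valdinoci \cite{DSV} and to Ghosh, Salo and Uhlmann \cite{GSU}; see \cite{RS} for the linear parabolic equation. Secondly, if $U$ is not integrable, a change in the amplitude of a very large datum changes $\int u\,dt$ by any prescribed amount, almost instantly. This allows us to produce $m$ from the initial datum alone. Thirdly, the large datum itself must remain unnoticed, and the uncontrolled values of $(-\Delta)^sm$ inside the ball must be removed. We achieve both with a datum whose sign alternates in many thin wedges. By symmetry it is invisible from outside the ball, while inside it creates a potential strong enough to absorb every perturbation. The passage from Proposition \ref{control} to Theorem B is the classical device of pushing poles, used for the heat equation by Jones \cite{J}.

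\section{Preliminary estimates}

We write $L=(-\Delta)^s$ and $g(\xi)=|\xi|^{p-1}\xi$. The ball $B_r$ is centred at the origin, and $\|\cdot\|_q$ is the norm of $L^q(\R^N)$. The kernel $H_s$ of the semigroup $P_t=e^{-tL}$ satisfies
\begin{equation}\label{ker}
|\nabla^jH_s(t,x)|\leq C_j\,t\,\big(t^{\frac1{2s}}+|x|\big)^{-N-2s-j},\qquad j\geq0.
\end{equation}
For $j=0$ see \cite{BG}. The other cases follow because $\nabla H_s$ equals $-2\pi x$ times the kernel in dimension $N+2$. In particular, for every Borel set $E$,
\begin{equation}\label{tail}
P_t\one_E(x)\leq Ct\,\dist(x,E)^{-2s}.
\end{equation}
The solution of $y'+t^\beta g(y)=0$, $y(0)=\xi$, is
$$Y(t,\xi)=\xi\,\big(1+a^{-1}t^{1+\beta}|\xi|^{p-1}\big)^{-\frac1{p-1}}.$$

\subsection{Comparison and the universal bound}

We shall use Kato's inequality: if $z\in C\cap L^1_{loc}((t_0,t_1);\mathcal L^s)$ and $\partial_tz+Lz\leq G\in L^1_{loc}$ in the sense of distributions, then $\partial_tz_++Lz_+\leq\one_{\{z>0\}}G$. As usual, it follows by mollification from the inequality $L\gamma(z)\leq\gamma'(z)Lz$ for convex $\gamma$. Testing it against $H_s$ gives the following standard estimate.

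\begin{lemma}\label{comp}
Let $z$ be bounded and continuous in $[t_0,t_1]\times\R^N$. Assume that $\partial_tz+Lz+Vz\leq F$, where $V\geq0$ and $V,F\in L^1(t_0,t_1;L^\infty(\R^N))$. Then
$$z_+(t)\leq P_{t-t_0}z_+(t_0)+\int_{t_0}^tP_{t-t'}F_+(t')\,dt'.$$
If $\partial_tz+Lz+Vz=F$, the same estimate holds with $|z|$ and $|F|$ in place of $z_+$ and $F_+$.
\end{lemma}

For $f\in C_c(\R^N)$, the solution $u_f$ is obtained from Duhamel's formula. It tends to $f$ uniformly as $t\to0$, and $|u_f|\leq\min\{P_t|f|,\,Y(t,\|f\|_\infty)\}$. The next bound is \cite[Theorem D]{CV} in the case of nonnegative solutions.

\begin{lemma}\label{univ}
Every solution satisfies (\ref{U}) and is classical. The set of solutions is compact for locally uniform convergence in $Q_\infty$. Any two solutions satisfy
\begin{equation}\label{contr}
|u-v|(t)\leq P_{t-t_0}|u-v|(t_0),\qquad 0<t_0<t.
\end{equation}
\end{lemma}

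\Proof Fix $t_0>0$, and let $U_0$ be the positive solution of $y'+t^\beta g(y)=0$ on $(t_0,\infty)$ which blows up at $t_0$. The function $z=(u-U_0)_+$ satisfies $\partial_tz+Lz\leq0$, and on each compact subset of $\R^N$ it vanishes for $t$ close to $t_0$.

If $|\phi|+|D^2\phi|\leq\Phi$, then $|L\phi|\leq C\Phi$, because $\Phi*\Phi\leq C\Phi$. We may therefore test with $\Phi(x)\zeta(x/R)$, where $\zeta$ is a cut-off function, and let $R\to\infty$. This gives
$$\int z(t)\Phi\,dx\leq C\int_{t_0}^t\!\int z\,\Phi\,dx\,dt'.$$
By Gronwall's lemma $z=0$. Letting $t_0\to0$, and arguing likewise with $-u$, we obtain (\ref{U}). The H\"older and Schauder estimates of \cite{FR} then give regularity and compactness, and (\ref{contr}) follows from Lemma \ref{comp}. \qeda

\subsection{Solutions with large data}

Where the datum equals a large constant $A$, the solution follows the ordinary differential equation. What matters for us is that the relative error grows only logarithmically with $A$.

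\begin{lemma}\label{ode}
Let $A\geq e$, $0<\delta\leq1$ and $y(t)=Y(t,A)$. Let $b\in C_c(\R^N)$ satisfy $|b|\leq A$ in $\R^N$ and $b=A$ in $B_\delta(x_0)$. Then
$$0\leq y(t)-u_b(t,x_0)\leq C\delta^{-2}(\log A)^2\,t\,y(t),\qquad0\leq t\leq1,$$
where $C$ depends only on $N,s,\beta,p$.
\end{lemma}

\Proof Put $\rho=1-u_b/y\in[0,2]$ and $\Lambda(t)=\log(A/y(t))$, so that $\Lambda'=t^\beta y^{p-1}$ and $\Lambda(1)\leq C\log A$. We have
\begin{equation}\label{rho}
\partial_t\rho+L\rho=\Lambda'\big(g(1-\rho)-(1-\rho)\big)\leq\Lambda'\one_{\{\rho>1\}}.
\end{equation}
Fix a smooth nondecreasing function $\Theta$ which vanishes on $(-\infty,0]$, equals the identity on $[\frac12,3]$ and is constant on $[4,\infty)$. Choose a smooth $\psi$ with $\psi(x_0)=-\Lambda(1)$, $\psi=3$ outside $B_\delta(x_0)$, and $|\nabla^j\psi|\leq C\delta^{-j}\log A$ for $j=1,2$. Then
$$\kappa:=1+\sup_{t,x}\big|L\big[\Theta(\Lambda(t)+\psi)\big](x)\big|\leq C\delta^{-2}(\log A)^2.$$
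For $0<\eps<\frac14$ set $\bar\rho=\Theta(\Lambda+\psi)+\kappa t+\eps$. We claim that $\rho<\bar\rho$ for $t\leq\frac1{4\kappa}$.

This holds at $t=0$, and it holds outside $B_\delta(x_0)$. If the claim were false, there would be a first point of contact, at which
$$\partial_t\rho+L\rho\geq\partial_t\bar\rho+L\bar\rho\geq\Theta'(\Lambda+\psi)\Lambda'+1.$$
If $\rho\leq1$ at this point, (\ref{rho}) is contradicted. If $\rho>1$, then $\Theta(\Lambda+\psi)\in(\frac12,2]$, so that $\Theta'(\Lambda+\psi)=1$, and (\ref{rho}) is contradicted again.

Since $\Lambda(t)+\psi(x_0)\leq0$ for $t\leq1$, we get $\rho(t,x_0)\leq\kappa t$ for $t\leq\frac1{4\kappa}$. For larger $t$ we have $\rho\leq2\leq8\kappa t$. \qeda

\subsection{A Runge property}

\begin{lemma}\label{runge}
Let $O$ be a nonempty open set with $\overline O\subset B_R$, let $f\in C_c(\R^N)$ and let $\eta>0$. There is $m\in C_c^\infty(O)$ such that $|Lm-f|\leq\eta$ in $B_R^c$.
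\end{lemma}

\Proof Let $\nu$ be a finite signed measure on $B_R^c$ such that $\int Lm\,d\nu=0$ for all $m\in C_c^\infty(O)$. Then $\nu\in H^{-N}(\R^N)$, and both $\nu$ and $L\nu$ vanish in $O$. By \cite[Theorem 1.2]{GSU}, an element of a Sobolev space $H^r(\R^N)$, $r\in\R$, which vanishes together with its fractional Laplacian in a nonempty open set is zero. Hence $\nu=0$. By the Hahn--Banach theorem the functions $Lm$ are dense in $C_0(B_R^c)$. \qeda

\section{The case $1<p\leq2+\beta$}

In this section $N\geq2$ and $a\geq1$. We write $(x_1,x_2)=(\varrho\cos\omega,\varrho\sin\omega)$.

\subsection{Oscillating data}

Fix $r\in(0,1)$ and an integer $n\geq7$. For large integers $k$ we put
\begin{equation}\label{bk}
\begin{gathered}
A=k^n,\qquad\mathcal N_k=B_r^c\cup\{\varrho\cos k\omega=0\},\\
b_k(x)=A\,\mathrm{sign}(\cos k\omega)\min\{1,A\dist(x,\mathcal N_k)\}.
\end{gathered}
\end{equation}
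The function $b_k$ is continuous and supported in $\overline B_r$. It is odd with respect to each of the $k$ hyperplanes which form the set $\{\varrho\cos k\omega=0\}$.

\begin{lemma}\label{dark}
For every $\delta>0$, $u_{b_k}\to0$ as $k\to\infty$, uniformly on the set where $t\geq\delta$ or $|x|\geq2r$.
\end{lemma}

\Proof By Proposition \ref{sym} in the Appendix, $|u_{b_k}|\leq|P_tb_k|$. Let $\mathcal R$ denote composition with the rotation $\omega\mapsto\omega+\frac\pi k$. Since $\mathcal Rb_k=-b_k$, every smooth $\phi$ satisfies
$$\Big|\int\phi\,b_k\,dx\Big|=2^{-n-1}\Big|\int b_k\,(I-\mathcal R)^{n+1}\phi\,dx\Big|\leq\frac Ck\,\|\phi\|_{C^{n+1}(\overline B_r)}.$$
By (\ref{ker}), the functions $\phi=H_s(t,x-\cdot)$ are bounded in $C^{n+1}(\overline B_r)$ when $(t,x)$ ranges over the given set. \qeda

\subsection{Control from a small ball}

\begin{proposition}\label{control}
Let $f\in C_c^\infty(\R^N)$, $\tilde f\in C_c(\R^N)$, $x_0\in\R^N$ and $0<\eps<1$. There exist $h\in C_c(B_\eps(x_0))$ and a continuous nonincreasing function $\theta:[0,\infty)\to[0,1]$, equal to $1$ near $0$ and to $0$ on $[\eps,\infty)$, such that
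\begin{equation}\label{goal}
\big|u_{f+h}(t,x)-u_{\tilde f}(t,x)-\theta(t)(f-\tilde f)(x)\big|\leq\eps\quad\text{whenever }\ t\geq\eps\ \text{ or }\ |x-x_0|\geq\eps.
\end{equation}
\end{proposition}

\Proof We may assume that $x_0=0$. Put $\eta=\eps/5$ and $C_0=2\|f\|_\infty+\|\tilde f\|_\infty+2$. By (\ref{ker}) there is $C_\eps$ such that $H_s(t,x)\leq C_\eps$ when $t\geq\frac\eps2$ or $|x|\geq\frac\eps2$. Fix $r$ so small that
\begin{equation}\label{r}
8r\leq\eps,\qquad3C_0C_\eps|B_{4r}|\leq\eta.
\end{equation}
By Lemma \ref{runge} there is $m\in C_c^\infty(O)$, where $O=B_{r/4}\cap\{\varrho>0\}$, such that
\begin{equation}\label{m}
|f+Lm-\tilde f|\leq\eta\quad\text{in }\ B_{r/2}^c.
\end{equation}
Write $m=m_1-m_2$ with nonnegative $m_1,m_2\in C_c^\infty(O)$, and let $M=1+4\|m_1\|_\infty+4\|m_2\|_\infty$.

We use the data (\ref{bk}), with $k\to\infty$, and we set $\tau=k^{-17}$. The exponent $n$ will be fixed in Step 3. The constants $C,c>0$ may depend on everything chosen so far, but not on $k$. The symbol $o(1)$ stands for a quantity which tends to zero uniformly as $k\to\infty$. All estimates are understood for large $k$.\medskip

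\noindent{\it Step 1. Construction of $h$.} For $\xi>0$ we have
$$\partial_\xi Y=\big(1+a^{-1}(\xi^{1/a}t)^{1+\beta}\big)^{-p'},\qquad\xi|\partial_\xi^2Y|\leq p\,\partial_\xi Y,\qquad\int_0^\infty\partial_\xi Y\,dt=c_1\xi^{-1/a}.$$
The integral converges because $(1+\beta)p'=ap>1$. Since $a\geq1$, we have $\xi^{-1/a}\geq\xi^{-1}$ for $\xi\geq1$. Hence there is $A_1$ such that
\begin{equation}\label{A1}
c_1\int_{A_1}^A\xi^{-1/a}d\xi=M,\qquad e^{-M/c_1}A\leq A_1<A,\qquad A-A_1\leq CA^{1/a}.
\end{equation}
This is where the assumption $p\leq2+\beta$ is needed. We define
$$y(t)=Y(t,A),\qquad\mu(t)=\frac1M\int_0^t\big(y(t')-Y(t',A_1)\big)\,dt',\qquad D(t)=A^{1/a}\big(1+A^{1/a}t\big)^{-ap}.$$
Then $\mu$ increases from $0$ to $1$, and $\int_0^\infty D\,dt\leq C$. Moreover, for $A_1\leq\xi\leq A$,
\begin{equation}\label{D}
\mu'+(A-A_1)\,\partial_\xi Y+(A-A_1)^2|\partial_\xi^2Y|\leq CD,\qquad e^{-M/c_1}y\leq Y(\cdot,\xi)\leq y.
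\end{equation}

Let $\gamma:\R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. With $\alpha_i=\pi m_i/M\in[0,\frac\pi4]$, put
$$\chi_1=\gamma\big(k(\cos k\omega-\cos\alpha_1)\big),\qquad\chi_2=\gamma\big(k(-\cos k\omega-\cos\alpha_2)\big).$$
These functions are smooth, $\supp\chi_i\subset\supp m_i$, and $\|\nabla^j\chi_i\|_\infty\leq Ck^{2j}$ for $j\leq2$. On their supports $|\cos k\omega|\geq\cos\frac\pi4$ and $\varrho\geq c$. Hence $b_k=A$ within distance $c/k$ of $\supp\chi_1$, and $b_k=-A$ within distance $c/k$ of $\supp\chi_2$.

The inequality $\cos\omega'>\cos\alpha$ holds on a fraction $\alpha/\pi$ of the circle, and $k\omega$ becomes equidistributed as $k\to\infty$. Therefore
\begin{equation}\label{weak}
M\chi_i\to m_i\ \text{ weakly-$*$ in }L^\infty,\qquad\big|\{0<\chi_i<1\}\big|\to0.
\end{equation}
We take
$$h=b_k-(A-A_1)(\chi_1-\chi_2),\qquad u=u_{f+h},\qquad\bar u=u_{b_k}.$$

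\noindent{\it Step 2. The equation for the remainder.} Put $\bar y(t,x)=Y(t,b_k(x))$ and
\begin{align*}
w(t,x)&=Y(t,h(x))-\bar y(t,x)\\
&=Y\big(t,A-(A-A_1)\chi_1\big)-Y\big(t,A-(A-A_1)\chi_2\big).
\end{align*}
The function $w(t,\cdot)$ is smooth and supported in $O$. By (\ref{D}),
\begin{equation}\label{w}
|w|\leq CD,\qquad|Lw|\leq C\|w(t,\cdot)\|_{C^2}\leq Ck^4D.
\end{equation}
Outside the sets $\{0<\chi_i<1\}$ we have $w=-M\mu'(\chi_1-\chi_2)$. The kernels $|x-\cdot|^{-N-2s}$, $|x|\geq r/2$, form a precompact subset of $C(\overline B_{r/4})$. Thus (\ref{weak}) gives
\begin{equation}\label{Lw}
|Lw+\mu'Lm|\leq o(1)\,D\quad\text{in }\ B_{r/2}^c.
\end{equation}

The remainder $z=u-\bar u-w$ satisfies $z(0)=f$ and
\begin{equation}\label{z}
\partial_tz+Lz+Vz=F:=-Lw-R,
\end{equation}
where
$$V=t^\beta\int_0^1g'(\bar u+w+\xi z)\,d\xi\geq\tfrac12t^\beta|\bar u+w|^{p-1},\qquad R=t^\beta\int_0^w\big(g'(\bar u+\xi)-g'(\bar y+\xi)\big)\,d\xi.$$
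The term $R$ is supported in $\supp\chi_1\cup\supp\chi_2$. On this set Lemma \ref{ode}, applied to $\pm b_k$ with $\delta=c/k$, gives $|\bar u-\bar y|\leq k^3ty$. So for $t\leq\tau$, by (\ref{D}), the arguments of $g'$ in $R$ have the same sign and moduli in $[cy,2y]$. Since $t^{1+\beta}y^{p-1}\leq a$, we get
$$|R|\leq Ct^\beta y^{p-2}\cdot k^3ty\cdot D\leq Ck^3D.$$
Together with (\ref{w}) and (\ref{Lw}), this shows that for $t\leq\tau$
\begin{equation}\label{F}
|F|\leq C_1k^4D\ \text{ in }\R^N,\qquad|F-\mu'Lm|\leq o(1)\,D\ \text{ in }B_{r/2}^c,
\end{equation}
with $C_1$ independent of $k$.

We now apply Lemma \ref{comp}. First, $|z|\leq Ck^4$ in $[0,\tau]\times\R^N$. Next, by (\ref{tail}), the part of $F$ in $B_{r/2}$ contributes at most $Ck^4\tau$ to $|z|$ outside $B_r$. By (\ref{m}) and $\int_0^\infty\mu'\,dt=1$, the other part contributes at most $\|f-\tilde f\|_\infty+\eta+o(1)$. Therefore
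\begin{equation}\label{zb}
|z|\leq Ck^4\ \text{ in }[0,\tau]\times\R^N,\qquad|z|\leq C_0\ \text{ in }[0,\tau]\times B_r^c.
\end{equation}

\noindent{\it Step 3. Absorption inside $B_r$.} We claim that for a suitable $n$,
\begin{equation}\label{erase}
\int_{B_r}|u-\bar u|(\tau,x)\,dx\to0\qquad\text{and}\qquad\mu(\tau)\to1.
\end{equation}
Let
$$G=\{\dist(\cdot,\mathcal N_k)>k^{-6}\},\qquad G'=\{\dist(\cdot,\mathcal N_k)>\tfrac12k^{-6}\}.$$
Then $|B_r\setminus G|\leq Ck^{-5}$. On $G'$, Lemma \ref{ode} with $\delta=\frac14k^{-6}$ gives $|\bar u-\bar y|\leq k^{13}ty$. By (\ref{D}) it follows that $|\bar u+w|\geq\frac12e^{-M/c_1}y$ in $[0,\tau]\times G'$. Hence, with $\Lambda=\log(A/y)$,
$$V\geq\nu\Lambda'\quad\text{in }\ (0,\tau]\times G',$$
where $\nu>0$ depends on neither $k$ nor $n$. We may assume that $\nu a<ap-1$. We now fix $n\geq7$ such that
\begin{equation}\label{n}
\nu(n-17a)>4,\qquad n\Big(p-\frac1a\Big)>17ap.
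\end{equation}
These conditions imply that $D(\tau)\to0$ and $\int_\tau^\infty D\,dt\to0$. In particular $w(\tau)=o(1)$ and $\mu(\tau)\to1$.

Let $Z(t)$ solve
$$Z'+\nu\Lambda'Z=C_1k^4D,\qquad Z(0)=\|f\|_\infty.$$
Since $e^\Lambda$ is comparable to $(1+A^{1/a}t)^a$ and $\nu a<ap-1$, we have $\int_0^\infty e^{\nu\Lambda}D\,dt\leq C$. Consequently
$$Z(\tau)\leq Ck^4(A\tau^a)^{-\nu}\to0,\qquad\int_0^\tau\nu\Lambda'Z\,dt\leq Ck^4.$$
By (\ref{z}) and (\ref{F}),
$$(\partial_t+L+V)(\pm z-Z)\leq(\nu\Lambda'-V)Z\leq\nu\Lambda'Z\,\one_{\R^N\setminus G'},$$
and $\pm z-Z\leq0$ at $t=0$. Lemma \ref{comp} and (\ref{tail}) then yield
$$|z(\tau)|\leq Z(\tau)+Ck^4\cdot\tau k^{12}=o(1)\quad\text{in }\ G.$$
On $B_r\setminus G$ the integral of $|z(\tau)|$ is at most $Ck^4k^{-5}$, by (\ref{zb}). This proves (\ref{erase}).\medskip

\noindent{\it Step 4. The solution outside $B_{4r}$ for $t\leq\tau$.} Let $\zeta$ be smooth, with $0\leq\zeta\leq1$, $\zeta=0$ in $B_{2r}$ and $\zeta=1$ outside $B_{3r}$. Put $q=\zeta\,(f+\mu(t)Lm)$. The function $q(t,\cdot)$ is bounded in $C^2$, uniformly in $t$ and $k$, and
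$$(\partial_t+L+V)(z-q)=\big(F-\zeta\mu'Lm\big)-Lq-Vq,\qquad(z-q)(0)=(1-\zeta)f.$$
On the support of $\zeta$ we have $w=0$, and $\bar u$ and $z$ are bounded by Lemma \ref{dark} and (\ref{zb}). So $V\leq Ct^\beta$ there. By (\ref{F}), the right-hand side of the equation is bounded by
$$Ck^4D\,\one_{B_{3r}}+o(1)D+C(1+t^\beta).$$
Lemma \ref{comp} and (\ref{tail}) give $z-q=o(1)$ in $[0,\tau]\times B_{4r}^c$. By Lemma \ref{dark} we conclude that
\begin{equation}\label{layer}
u=f+\mu(t)Lm+o(1)\quad\text{in }\ [0,\tau]\times B_{4r}^c.
\end{equation}
Since $u_{\tilde f}=\tilde f+o(1)$ for $t\leq\tau$, it follows from (\ref{m}) that
\begin{equation}\label{early}
\big|u-u_{\tilde f}-(1-\mu(t))(f-\tilde f)\big|\leq\eta+o(1)\quad\text{in }\ [0,\tau]\times B_{4r}^c.
\end{equation}

\noindent{\it Step 5. The solution for $t\geq\tau$.} Put $v=u-\bar u$ and $q_*=\zeta(f+Lm)$. By (\ref{m}),
$$|q_*|\leq C_0,\qquad|q_*-\tilde f|\leq\eta+C_0\one_{B_{3r}}.$$
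Let $E=|v(\tau)-q_*|\,\one_{B_{4r}}$. From (\ref{zb}), (\ref{erase}) and (\ref{layer}) we obtain
\begin{equation}\label{Ek}
|v(\tau)-q_*|\leq E+o(1),\qquad\|E\|_1\leq2C_0|B_{4r}|+o(1).
\end{equation}
By (\ref{contr}), (\ref{zb}) and (\ref{erase}), $|v|\leq C_0+1$ in $[\tau,\infty)\times B_{2r}^c$. Hence $\partial_tv+Lv+V_1v=0$, with a potential $V_1\geq0$ which is at most $Ct^\beta$ on the support of $q_*$. Applying Lemma \ref{comp} to $v-q_*$, we find
$$|v(t)-q_*|\leq P_{t-\tau}E+C(t+t^{1+\beta})+o(1),\qquad t\geq\tau.$$
Fix $t_1\in(0,\frac\eps2)$, independent of $k$, such that $C(t_1+t_1^{1+\beta})\leq\eta$ and $|u_{\tilde f}-\tilde f|\leq\eta$ for $t\leq t_1$. Then
$$|u-u_{\tilde f}|(t)\leq|\bar u(t)|+P_{t-\tau}E+C_0\one_{B_{3r}}+3\eta+o(1),\qquad\tau\leq t\leq t_1.$$
By Lemma \ref{dark}, $\bar u(t_1)=o(1)$. So (\ref{contr}) gives
$$|u-u_{\tilde f}|(t)\leq P_{t-\tau}E+C_0P_{t-t_1}\one_{B_{3r}}+3\eta+o(1),\qquad t\geq t_1.$$
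In view of (\ref{r}), (\ref{Ek}) and Lemma \ref{dark}, these two estimates show that
\begin{equation}\label{late}
|u-u_{\tilde f}|\leq4\eta+o(1)\quad\text{if }\ t\geq\tau,\ \text{ and either }\ t\geq\eps\ \text{ or }\ |x|\geq\eps.
\end{equation}

Finally, let $\gamma_0:[0,1]\to[0,1]$ be continuous and nondecreasing, equal to $0$ near $0$ and to $1$ near $1$, with $|\gamma_0(\xi)-\xi|\leq\eta/C_0$. Set $\theta=\gamma_0(1-\mu)$. Since $\mu(\tau)\to1$, $\theta$ vanishes on $[\tau,\infty)$ for large $k$. Now (\ref{goal}) follows from (\ref{early}) and (\ref{late}). \qeda

\subsection{Proof of Theorem B}

After changing $\phi_n$ by less than $1/n$, we may assume that $\phi_n$ is smooth for $n\geq1$. Choose points $x_n\in\R^N\setminus\{x_*\}$ tending to $x_*$, and put $f_0=\phi_0$.

We construct $\eps_n$, $f_n$ and $\theta_n$ by induction. Suppose that $f_{n-1}$ is known. Choose $0<\eps_n<1$ so small that
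\begin{itemize}
\item $\eps_n\leq\frac12\eps_{n-1}$, where $\eps_0=\eps$, and $\eps_n\leq\frac12|x_n-x_*|$ if $x_*\in\R^N$;
\item $|u_{f_{n-1}}-f_{n-1}|\leq\eps_{n-1}$ for $t\leq\eps_n$;
\item $\theta_{n-1}=1$ on $[0,\eps_n]$, if $n\geq2$.
\end{itemize}
Apply Proposition \ref{control} with $f=\phi_n$, $\tilde f=f_{n-1}$ and the ball $B^n=B_{\eps_n}(x_n)$. We obtain $\theta_n$, and $f_n\in C_c(\R^N)$ equal to $\phi_n$ outside $B^n$, such that
\begin{equation}\label{ind}
\big|u_{f_n}-u_{f_{n-1}}-\theta_n(t)(\phi_n-f_{n-1})\big|\leq\eps_n\quad\text{if }\ t\geq\eps_n\ \text{ or }\ x\notin B^n.
\end{equation}
In particular $|u_{f_n}-u_{f_{n-1}}|\leq\eps_n$ in $[\eps_n,\infty)\times\R^N$. So $u_{f_n}$ converges to a solution $u$, uniformly on $[\delta,\infty)\times\R^N$ for every $\delta>0$. Since $\sum_{n\geq1}\eps_n\leq\eps$, property (i) holds.

Let $\lambda=\sum_{n\geq1}\theta_n$, and let $\eps_{n+1}\leq t\leq\eps_n$ with $n\geq2$. Then $\lambda(t)=n-1+\theta_n(t)$. In all of $\R^N$ we have
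$$|u(t)-u_{f_n}(t)|\leq\eps_n,\qquad|u_{f_{n-1}}(t)-f_{n-1}|\leq\eps_{n-1}.$$
Together with (\ref{ind}), this gives
$$|u(t)-\phi_{\lambda(t)}|\leq2\eps_{n-1}\quad\text{outside }\ B^{n-1}\cup B^n.$$
Each neighbourhood of $x_*$ contains all but finitely many of the balls $B^n$, and each point of $\R^N$ lies in finitely many of them. This proves (ii). \qeda

\subsection{Proof of Corollary C}

For (i), choose $\phi_n\in C_c(\Omega)$, $n\geq1$, converging to $u_0$ in $X$, and take $x_*=\infty$. Then $\phi_{\lambda(t)}\to u_0$ in $X$, and hence $u(t)\to u_0$ in $X$. As $\phi_0$ and $\eps$ are arbitrary, the closure of this set of solutions contains every $u_f$ with $f\in C_c(\R^N)$. The set is therefore infinite.

If $\beta=0$, any solution $v$ is the limit of its translates $v(t_0+\cdot)$ as $t_0\to0$. By Lemma \ref{comp}, each translate is a limit of solutions $u_f$, where $f$ is $v(t_0)$ multiplied by a cut-off function. This proves the density.

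For (ii), take $x_*=0$, $\phi_n=0$ for $n\geq1$, $\phi_0\not\equiv0$ and $\eps$ small. For (iii), take $x_*=\infty$ and let $(\phi_n)$ be a sequence of mollifiers. \qeda

\noindent{\it Remark.} By the argument of Lemma \ref{univ}, a nonzero solution which tends to $0$ in $L^1_{loc}(\R^N)$ cannot belong to $L^1(0,1;\mathcal L^s)$. The examples above owe their existence to cancellations in the flux coming from far away. The hypothesis $N\geq2$ serves only to provide the symmetries of $b_k$.

\section{The case $p>2+\beta$}

In this section $N\geq1$ and $a<1$, so that $U\in L^1(0,1)$. By Kato's inequality and (\ref{U}), the modulus $v$ of the difference of two solutions satisfies
\begin{equation}\label{sub}
0\leq v\leq2U,\qquad\partial_tv+Lv+2^{1-p}t^\beta v^p\leq0.
\end{equation}

\subsection{Proof of Theorem D (i)}

Take $f_n\in C_c(K^c)$ converging to $u_0$ in $L^1_{loc}(K^c)$, and locally uniformly if $u_0$ is continuous. By Lemma \ref{univ}, a subsequence of $(u_{f_n})$ converges to a solution $u$.

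Let $K'\subset K^c$ be compact, and let $\zeta\in C_c^\infty(K^c)$ satisfy $0\leq\zeta\leq1$ and $\zeta=1$ near $K'$. For $x\in K'$ and $t\leq1$, consider
$$\xi(t',y)=\zeta(y)H_s(t-t',x-y),\qquad0\leq t'<t.$$
By (\ref{ker}) and scaling, $(1-\zeta)H_s(t-t',x-\cdot)$ is bounded in $W^{2,1}(\R^N)$ and its time derivative is bounded in $L^1(\R^N)$, uniformly in $x,t,t'$. Since $H_s$ solves the linear equation, it follows that $\|(-\partial_{t'}+L)\xi\|_1\leq C$.

We test (\ref{sub}), for $v=|u_{f_n}-u_{f_j}|$, against $\xi$, and let $n\to\infty$. This gives
$$|u-u_{f_j}|(t,x)\leq P_t\big(\zeta|u_0-f_j|\big)(x)+C\int_0^tU\,dt',\qquad x\in K'.$$
Letting $t\to0$ and then $j\to\infty$, we obtain both assertions. \qeda

\subsection{Proof of Theorem D (ii)}

Put $q=p'$. Then $\sigma q=2sa$ and $\sigma<2$. We recall a classical property of capacities. If $K'$ is compact and $\capa(K')=0$, there are $\phi_n\in C_c^\infty(\R^N)$ such that
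\begin{equation}\label{cap}
0\leq\phi_n\leq1,\qquad\phi_n=1\ \text{ near }K',\qquad\|\phi_n\|_{B^\sigma_{q,q}}\to0.
\end{equation}
Indeed, $K'\times\{0\}$ has zero capacity of exponents $\sigma+\frac1q$ and $q$ in $\R^{N+1}$. One applies the smooth truncation theorem there and takes traces on $\R^N$; see \cite[Sections 3.3 and 4.4]{AH}.

For a function $\phi$, $i\geq2$ and a radial mollifier $\rho$ supported in $B_1$, we set
$$\Gamma_i\phi(x)=\int\frac{|\phi(x+h)-\phi(x)|^i}{|h|^{N+2s}}\,dh,\qquad\phi^t=\phi*\rho_\ell,\qquad\rho_\ell=\ell^{-N}\rho(\cdot/\ell),\qquad\ell=t^{\frac1{2s}}.$$

\begin{lemma}\label{energy}
Let $\phi\in C_c^\infty(\R^N)$, $0\leq\phi\leq1$, and $X=|\partial_t\phi^t|+|L\phi^t|+\Gamma_2\phi^t$. Then
$$\mathcal E(\phi):=\int_0^\infty\Big(\|tX\|_q^q+\|t\,\Gamma_{2q}\phi^t\|_1\Big)\frac{dt}{t^{1+a}}\leq C\|\phi\|^q_{B^\sigma_{q,q}}.$$
\end{lemma}

\Proof Let
$$M_1(r)=\sup_{|h|\leq r}\|\phi(\cdot+h)-\phi\|_{2q},\qquad M_2(r)=\sup_{|h|\leq r}\|\phi(\cdot+h)+\phi(\cdot-h)-2\phi\|_q.$$
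The kernels $t\partial_t\rho_\ell$ and $\ell^2D^2\rho_\ell$ are even and have mean zero, and $\ell\nabla\rho_\ell$ has mean zero. Therefore
$$t\|\partial_t\phi^t\|_q+\ell^2\|D^2\phi^t\|_q\leq CM_2(\ell),\qquad\ell\|\nabla\phi^t\|_{2q}\leq CM_1(\ell).$$
In the integrals defining $L\phi^t$ and $\Gamma_i\phi^t$ we use these bounds for $|h|\leq\ell$, and $M_1(|h|)$, $M_2(|h|)$ for $|h|>\ell$. With $W=M_2^q+M_1^{2q}$, the inequalities of Minkowski and Jensen give
$$\|tX\|_q^q+\|t\,\Gamma_{2q}\phi^t\|_1\leq C\int_1^\infty W(\ell r)\frac{dr}{r^{1+2s}}.$$
Hence
$$\mathcal E(\phi)\leq C\int_1^\infty r^{2s(a-1)}\frac{dr}r\int_0^\infty W(\ell)\frac{d\ell}{\ell^{1+\sigma q}}.$$
The first integral is finite because $a<1$. By the description of Besov spaces through differences \cite[Section 2.5.12]{T}, the second is at most
$$C\Big(\|\phi\|^q_{B^\sigma_{q,q}}+\|\phi\|^{2q}_{B^{\sigma/2}_{2q,2q}}\Big).$$
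Finally, each Littlewood--Paley block satisfies $\|\Delta_j\phi\|_{2q}^{2q}\leq C\|\phi\|_\infty^q\|\Delta_j\phi\|_q^q$, so the second norm is controlled by the first. \qeda

\noindent{\bf End of the proof of Theorem D.} Let $v$ be the modulus of the difference of two solutions with datum $u_0$. It satisfies (\ref{sub}), and $v(t)\to0$ in $L^1_{loc}(K^c)$.

Let $\psi$ be a translate of a fixed cut-off function, with $0\leq\psi\leq1$ and $\psi=1$ in $B_1(x_0)$. Let $\phi=\phi_n$ be given by (\ref{cap}) for $K'=K\cap\supp\psi$, and put $\xi=\psi(1-\phi^t)$. For small $t$ the support of $\xi$ stays in a compact subset of $K^c$. Hence $\int v\,\xi^{2q}dx\to0$ as $t\to0$.

For $\xi_1,\xi_2\geq0$, Taylor's formula gives
$$\xi_2^{2q}-\xi_1^{2q}\leq2q\,\xi_1^{2q-1}(\xi_2-\xi_1)+C\xi_1^{2q-2}(\xi_2-\xi_1)^2+C|\xi_2-\xi_1|^{2q}.$$
We also have
$$\Gamma_i\xi\leq C(\Gamma_2\psi+\Gamma_i\phi^t),\qquad|L\xi|\leq|L\psi|+|L\phi^t|+C(\Gamma_2\psi+\Gamma_2\phi^t),$$
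and $|L\psi|+\Gamma_2\psi\leq C\Phi(\cdot-x_0)$. It follows that
$$\partial_t\xi^{2q}-L\xi^{2q}\leq C\Phi(\cdot-x_0)+C\xi^{2q-2}X+C\,\Gamma_{2q}\phi^t.$$
We multiply by $v$. Since $2q-2=2q/p$, Young's inequality yields
$$Cv\,\xi^{2q-2}X\leq2^{1-p}t^\beta v^p\xi^{2q}+C't^{-1-a}(tX)^q.$$
In the last term we use $v\leq Ct^{-a}$. Testing (\ref{sub}) with $\xi^{2q}$, we therefore obtain for every $T>0$
$$\int v(T)\,\xi(T)^{2q}\,dx\leq C\int_0^T\!\!\int v\,\Phi(\cdot-x_0)\,dx\,dt+C\mathcal E(\phi_n).$$
As $n\to\infty$, $\mathcal E(\phi_n)\to0$ by Lemma \ref{energy}, and $\xi(T)\to\psi$ uniformly. Thus the function
$$I(t)=\sup_{x_0}\int_{B_1(x_0)}v(t,x)\,dx$$
satisfies $I(T)\leq C\int_0^TI\,dt$. Since $I\leq CU$ is integrable, Gronwall's lemma gives $I=0$. \qeda

\subsection{Proof of Theorem A and of Corollary E}

Theorem A follows from Corollary C (i) with $X=C(\R^N)$ and from Theorem D with $K=\emptyset$.

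If $p\leq2+\beta$, there is a nonzero solution which tends to $0$ locally uniformly in $\R^N$, so no closed set is removable. If $p>2+\beta$ and $\capa(K)=0$, then $K$ is removable by Theorem D.

It remains to consider $p>2+\beta$ and $\capa(K)>0$, which is the case treated in \cite[Section 4.1]{CV}. A compact subset of $K$ carries a nonzero finite positive measure $\nu$ which vanishes on sets of zero capacity, namely its capacitary measure. By \cite[Theorem H]{CV}, for $-1<\beta<p-1$ every such measure is the initial datum of a solution $u$, with $0\leq u\leq P_t\nu$. This solution is nonzero, and by (\ref{ker}) it tends to $0$ locally uniformly in $K^c$. \qeda

\section{Appendix: a symmetry result}

Let $N\geq2$ and $k\geq1$. We denote by $\mathcal C$ the cone of bounded continuous functions on $\R^N$ which are odd with respect to each hyperplane of $\{\varrho\cos k\omega=0\}$ and nonnegative in the wedge $\Sigma=\{\varrho>0,\ |\omega|<\frac\pi{2k}\}$.

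\begin{proposition}\label{sym}
If $b\in\mathcal C$ has compact support, then $|u_b(t,x)|\leq|P_tb(x)|$ in $Q_\infty$.
\end{proposition}

\Proof If $\phi\in\mathcal C$, then $e^{t\Delta}\phi$ has the same symmetries, so it vanishes on $\partial\Sigma$. By the maximum principle it is nonnegative in $\Sigma$. Since $P_t$ is an average of the operators $e^{t'\Delta}$, by subordination, $P_t$ also preserves $\mathcal C$.

By uniqueness $u_b$ has the symmetries of $b$. The potential $V=t^\beta|u_b|^{p-1}$ is therefore even with respect to the same hyperplanes. Put $\kappa(t)=\|b\|_\infty^{p-1}t^{1+\beta}/(1+\beta)$, so that $0\leq V\leq\kappa'$. The function $\hat u=e^{\kappa(t)}u_b$ solves the linear equation
$$\hat u(t)=P_tb+\int_0^tP_{t-t'}\big((\kappa'-V)\hat u\big)(t')\,dt'.$$
Its Picard iterates converge and take values in $\mathcal C$. Hence $u_b(t)\in\mathcal C$, and so
$$P_tb-u_b(t)=\int_0^tP_{t-t'}(Vu_b)(t')\,dt'\in\mathcal C.$$
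Thus $0\leq u_b\leq P_tb$ in $\Sigma$, and the result follows by reflection. \qeda

\end{document}
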